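\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\eps}{\varepsilon}

\title{The exact trade-off between edge density and minimum degree for $F_5$-free triple systems with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xue found, up to $o(n^2)$, the largest size of a graph with a forbidden subgraph, a given minimum degree below the chromatic threshold, and chromatic number tending to infinity. We solve the corresponding hypergraph problem for the generalized triangle $F_5=\{abc,abd,cde\}$, with no error term and with an absolute bound on the chromatic number.

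There is a constant $C$ such that every $n$-vertex $F_5$-free $3$-graph with chromatic number above $C$ and minimum degree at least $\delta n^2$, where $\delta\ge1/27$, satisfies $\delta<3/49$ and has fewer than $3\delta(1-2\sqrt{3\delta})n^3$ edges. For the strong chromatic number and $\delta\ge 1/18$, the bounds become $2/25$ and $2\delta(1-2\sqrt{2\delta})n^3$. All four bounds are asymptotically best possible, and we describe the hypergraphs that nearly attain them. The degree bounds give a hypergraph analogue of the Brandt--Thomass\'e theorem, with an unspecified number of colors, which holds at the threshold itself.
\end{abstract}

\section{Introduction}

Erd\H{o}s and Simonovits \cite{ES} asked which minimum degree forces a triangle-free graph to have bounded chromatic number. A construction of Hajnal shows that $(1/3-\eps)n$ does not suffice. Thomassen \cite{Tho} proved that $(1/3+\eps)n$ does, with a bound depending on $\eps$. Brandt and Thomass\'e \cite{BT} removed this dependence by showing that four colors suffice above $n/3$. The critical density is called the \textbf{chromatic threshold}. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} computed it for every forbidden graph, and Kim, Liu, Shangguan, Wang, Wu and Xue \cite{KLSWWX} described the near-extremal graphs. See \cite{HL} for a survey.

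Wu and Xue \cite{WX} recently showed that, in a range of degrees below the threshold, having many edges still forces bounded chromatic number. For example, if $1/4\le d\le1/3$, then a triangle-free graph with minimum degree at least $dn$ and chromatic number $\omega(1)$ has at most $(2d(1-2d)+o(1))n^2$ edges. The threshold is thus the endpoint of a curve relating degree to density.

Much less is known for hypergraphs. The classical $3$-uniform counterpart of the triangle is the \textbf{generalized triangle} $F_5=\{abc,abd,cde\}$. Extending a theorem of Bollob\'as \cite{Bol}, Frankl and F\"uredi \cite{FF} proved that, for large $n$, the balanced complete $3$-partite $3$-graph is a largest $F_5$-free $3$-graph. Balogh, Butterfield, Hu, Lenz and Mubayi \cite{BBHLM} began the study of hypergraph chromatic thresholds. With degrees normalized by $\binom n2$, they placed the threshold of $F_5$ between $6/49$ and $(\sqrt{41}-5)/8$. Liu, Ren and Wang \cite{LRW} proved that large $F_5$-free $3$-graphs with minimum degree above $4n^2/45$ are $3$-partite, and suggested extending other results on triangle-free graphs to $F_5$. Gishboliner and Wei \cite{GW} characterized the hypergraphs with threshold zero.

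We determine the whole degree--density curve for $F_5$, for both usual notions of coloring. For $s\in\{2,3\}$, call a vertex set of a $3$-graph $H$ \textbf{$s$-independent} if it contains fewer than $s$ vertices of each edge. Let $\chi_s(H)$ be the least number of $s$-independent sets covering $V(H)$. Thus $\chi_3$ is the ordinary chromatic number and $\chi_2$ is the strong chromatic number. Put
\[
 f(g)=g(1-2\sqrt g),\qquad \delta_s=\frac{s}{(2s+1)^2},\qquad\text{so that}\quad \delta_2=\frac2{25},\quad\delta_3=\frac3{49}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $s\in\{2,3\}$ and $\delta\ge\frac1{9s}$. If $H$ is an $n$-vertex $F_5$-free $3$-graph with $\delta(H)\ge\delta n^2$ and $\chi_s(H)>C$, then
\[
 \delta<\delta_s\qquad\text{and}\qquad e(H)<f(s\delta)\,n^3 .
\]
\end{theorem}

\begin{remark}
Construction~\ref{cons} shows that both bounds are asymptotically tight throughout $\frac1{9s}\le\delta\le\delta_s$. At the left endpoint, $f(1/9)=1/27$ is the Tur\'an bound, so no gain in density is possible for smaller $\delta$. In the normalization of \cite{BBHLM}, the right endpoints are the threshold $6/49$ for ordinary colorings and the threshold $4/25$ for strong colorings.

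The theorem says more than where the thresholds and the curves lie: the number of colors stays bounded as one approaches them, and also on them. Our proof uses regularity and compactness, and does not give an explicit $C$.
\end{remark}

\begin{remark}
The case $s=2$ contains an error-free form of the triangle case of \cite{WX}. Let $G$ be a triangle-free graph on $m$ vertices with $\delta(G)\ge D$ and $e(G)\ge 2D(m-2D)$, where $D$ is an integer with $m/4\le D\le m/3$. Add $2D$ new vertices, each with link $G$. The resulting $3$-graph is $F_5$-free, has $n=m+2D$ vertices, minimum degree at least $2D^2\ge n^2/18$, and at least $4D^2(n-4D)=f(4D^2/n^2)n^3$ edges. Hence $\chi(G)\le C$.
\end{remark}

Our second result describes the hypergraphs near the curve. It is the main step towards Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:stab}
Let $s\in\{2,3\}$ and $\frac1{9s}\le\delta\le\delta_s$. Let $H$ be an $n$-vertex $F_5$-free $3$-graph with $\delta(H)\ge(\delta-o(1))n^2$ and $\chi_s(H)=\omega(1)$. Suppose that $e(H)\ge(f(s\delta)-o(1))n^3$ or that $\delta=\delta_s$. Then $H$ differs in $o(n^3)$ edges from a complete $3$-partite $3$-graph whose parts have sizes $\sqrt{s\delta}\,n$, $\sqrt{s\delta}\,n$ and $(1-2\sqrt{s\delta})n$, up to $o(n)$.
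\end{theorem}

We start from the scheme of \cite{WX}, which builds on \cite{Luc,ABGKM}: sort the vertices by their behavior on a regular partition, select a class of large chromatic number, and symmetrize. Two difficulties arise for $3$-graphs. First, the degree may be as low as one third of the Tur\'an degree, where the structure theorem of \cite{LRW} does not apply. Second, three disjoint links can cover more pairs than Mantel's theorem allows for one. We use the fact that the three links have the same statistics to show that any such excess is paid for by pairs of the shadow that they leave unused (Lemmas~\ref{lem:rect} and~\ref{lem:weighted}). To remove the error terms, we sort the vertices a second time, relative to the set of vertices that violate the $3$-partition, however small that set is.

\section{Preliminaries}

\paragraph{Notation.}
We identify a hypergraph with its edge set. Let $H$ be a $3$-graph on a set $V$ of $n$ vertices. The \textbf{link} of $v$ is the graph $L(v)=\{ab:vab\in H\}$, and $\delta(H)=\min_v|L(v)|$. We write $N(ab)=\{c:abc\in H\}$, which is empty if $a=b$. The \textbf{shadow} $\partial H$ is the graph of all pairs contained in an edge, and two vertices are \textbf{adjacent} if they form such a pair. If $A$ is a set of vertices, pairs or triples, then $\|A\|$ denotes $|A|/n$, $|A|/n^2$ or $|A|/n^3$, respectively.

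We call $H$ \textbf{cancellative} if every $N(ab)$ is independent in $\partial H$. Cancellative $3$-graphs are $F_5$-free. If $H$ is $F_5$-free and $uvw\in H$, then each pair in $L(u)\cap L(v)$ contains $w$. Hence
\begin{equation}\label{eq:disj}
 |L(u)\cap L(v)|\le n\qquad\text{whenever $u$ and $v$ are adjacent.}
\end{equation}

\subsection{Extremal hypergraphs}

For $s=2$, the following construction is a cone over Hajnal's graph \cite{ES}. For $s=3$, it follows the Kneser-type construction of \cite{BBHLM}, with variable part sizes.

\begin{construction}\label{cons}
Let $k>2c$, $m=sk+2c$ and $U=\binom{[m]}k$. Take further disjoint sets $X,Y,Z$, with $|X|=|Y|=\lfloor\sqrt{s\delta}\,n\rfloor$ and $n$ vertices in total. Split $X$ as equally as possible into $X_1,\dots,X_m$. The edges are:
\begin{enumerate}
\item all triples with one vertex in each of $X,Y,Z$;
\item all $uxy$ with $u\in U$, $x\in\bigcup_{i\in u}X_i$ and $y\in Y$;
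\item if $s=2$, all $uu'y$ with $u,u'\in U$ disjoint and $y\in Y$; if $s=3$, all triples of pairwise disjoint members of $U$.
\end{enumerate}
\end{construction}

No $s+1$ members of $U$ are pairwise disjoint. For $s=2$, every edge therefore consists of a vertex of $Y$ and an edge of one fixed triangle-free graph. For $s=3$, the neighborhood of each pair lies in $X$, in $Y$, or in the union of $Z$ and an intersecting subfamily of $U$. In both cases the $3$-graph is cancellative.

By the theorems of Lov\'asz \cite{Lov} and of Alon, Frankl and Lov\'asz \cite{AFL}, a coloring of $U$ in which no $s$ pairwise disjoint sets have the same color needs at least $\frac{m-s(k-1)}{s-1}>c$ colors. Thus $\chi_s>c$. Let $c$ and $k/c$ tend to infinity slowly with $n$. There are then $(f(s\delta)+o(1))n^3$ edges. The normalized degrees in $U$, in $X\cup Y$ and in $Z$ tend to $\delta$, $\sqrt{s\delta}(1-2\sqrt{s\delta})$ and $s\delta$. The second of these is at least $\delta$ exactly when $\delta\le\delta_s$.

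We need two known bounds for cancellative $3$-graphs.

\begin{theorem}\label{thm:canc}
Let $H$ be a cancellative $3$-graph.
\begin{itemize}
\item[\rm(a)] {\rm(Bollob\'as \cite{Bol})} For all weights $y_v\ge0$, we have $\sum_{abc\in H}y_ay_by_c\le\frac1{27}(\sum_vy_v)^3$.
\item[\rm(b)] {\rm(Liu and Mubayi \cite{LM})} $|H|\le(|\partial H|/3)^{3/2}$.
\end{itemize}
\end{theorem}

Part (a) is Bollob\'as's bound $n^3/27$ applied to the blowups of $H$, which are again cancellative.

\subsection{Regularity}

A pair $(A,B)$ of disjoint vertex sets in a graph is \textbf{$\eta$-regular} if $|d(A',B')-d(A,B)|<\eta$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\eta|A|$ and $|B'|\ge\eta|B|$. Here $d$ denotes edge density.

\begin{theorem}[Regularity lemma, see \cite{KS}]\label{thm:reg}
For every $\eta>0$ there is $M$ such that any two graphs on a common, sufficiently large vertex set $T$ admit a partition $T=V_0\cup\dots\cup V_k$ with $1/\eta\le k\le M$, $|V_0|\le\eta|T|$ and $|V_1|=\dots=|V_k|$, in which all but $\eta k^2$ pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $\eta$-regular in both graphs.
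\end{theorem}

The next lemma places all nearly empty rectangles of a bipartite graph in boundedly many containers. A related use of weak regularity appears in \cite{GW}.

\begin{lemma}\label{lem:cont}
For every $\eta>0$ there is $K$ with the following property. Every bipartite graph with nonempty classes $\mathcal X,\mathcal Y$ has a family of at most $K$ pairs $(P,Q)$, with $P\subseteq\mathcal X$, $Q\subseteq\mathcal Y$ and $e(P,Q)\le\eta|\mathcal X||\mathcal Y|$, such that whenever $A\subseteq\mathcal X$, $B\subseteq\mathcal Y$ and $e(A,B)\le\frac12\eta^3|\mathcal X||\mathcal Y|$, some pair in the family satisfies
\[
 |A\setminus P|\le\eta|\mathcal X|\qquad\text{and}\qquad|B\setminus Q|\le\eta|\mathcal Y|.
\]
\end{lemma}

\begin{proof}
The weak regularity lemma of Frieze and Kannan \cite{FK} partitions the classes into a bounded number of cells $\mathcal X_i,\mathcal Y_j$ so that, for all $A,B$, the sum $\sum_{i,j}d(\mathcal X_i,\mathcal Y_j)|A\cap\mathcal X_i||B\cap\mathcal Y_j|$ is within $\frac12\eta^3|\mathcal X||\mathcal Y|$ of $e(A,B)$. Given $A,B$ as in the statement, let $P$ be the union of the cells of which $A$ contains at least an $\eta$-fraction, and define $Q$ from $B$ likewise. The sum is at least $\eta^2e(P,Q)$ and at most $\eta^3|\mathcal X||\mathcal Y|$. Only boundedly many pairs $(P,Q)$ arise.
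\end{proof}

\subsection{Symmetrization}

We use Zykov symmetrization in the weighted form of Motzkin and Straus \cite{MS}.

\begin{lemma}\label{lem:sym}
Let $R$ be a graph with real numbers $c_{ij}$ on its edges. The maximum of $\sum_{ij\in R}c_{ij}x_ix_j$ over $x_i\ge0$ with $\sum x_i=1$ is attained at a vector supported on a clique.
\end{lemma}

\begin{proof}
The sum changes affinely when weight is moved between two nonadjacent vertices. Hence the support of a maximizer with minimal support is a clique.
\end{proof}

\section{Auxiliary Lemmas}

A large link forces the shadow to miss many pairs.

\begin{lemma}\label{lem:link}
Let $\Gamma$ and $J$ be graphs on $T$ such that every neighborhood in $J$ is independent in $\Gamma$. Then $|\Gamma|+|J|\le|T|^2/2$.
\end{lemma}

\begin{proof}
If $ab\in J$, then $|T|-d_\Gamma(b)\ge d_J(a)$. Averaging over $a\in N_J(b)$ and summing over $b$ gives
\[
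 |T|^2-2|\Gamma|\ge\sum_{ab\in J}\Big(\frac{d_J(a)}{d_J(b)}+\frac{d_J(b)}{d_J(a)}\Big)\ge2|J|.\qedhere
\]
\end{proof}

The next two lemmas control the union of three links with the same statistics. Define
\[
 \psi(\alpha,\beta)=\min\big\{1,\ 3\alpha\beta,\ \tfrac34(\alpha+\beta)\big\}.
\]

\begin{lemma}\label{lem:rect}
Let $A_1,A_2,A_3\subseteq A$ all have size $\alpha|A|$, and let $B_1,B_2,B_3\subseteq B$ all have size $\beta|B|$. Then $|\bigcup_l(A_l\times B_l)|\le\psi(\alpha,\beta)|A||B|$.
\end{lemma}

\begin{proof}
Only the third bound needs proof. Call a random subset of $[3]$ \emph{balanced} if it contains each element with the same probability, its \emph{marginal}. For independent uniform $a\in A$ and $b\in B$, the sets $I=\{l:a\in A_l\}$ and $I'=\{l:b\in B_l\}$ are balanced with marginals $\alpha$ and $\beta$. We show that
\begin{equation}\label{eq:bal}
 \Pr(I\cap I'\ne\varnothing)\le\tfrac34(\alpha+\beta)
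\end{equation}
for any two independent balanced sets.

If $I$ is balanced, then $\Pr(I=\{l\})-\Pr(I=[3]\setminus\{l\})$ does not depend on $l$. So its distribution is a mixture of the following balanced distributions: the empty set; a uniform singleton; a fair choice between a fixed singleton and its complement; a uniform pair; the full set. Their marginals are $0,\frac13,\frac12,\frac23,1$. Both sides of \eqref{eq:bal} are affine in each distribution, so it suffices to check these.

If $\alpha+\beta\le1$, then $3\alpha\beta\le\frac34(\alpha+\beta)$ and the union bound suffices. If $\alpha+\beta\ge\frac43$, the inequality is trivial. The only other case is $\{\alpha,\beta\}=\{\frac12,\frac23\}$, where the probability is $\frac56<\frac78$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $R$ be a graph with vertex weights $x_i\ge0$ of sum at most $t$, and let $\sigma_{ij}\in[0,1]$ for $ij\in R$. For ordered pairs of distinct vertices, let $q_{ij}\ge0$ satisfy $\sum_{j\in Q\setminus\{i\}}q_{ij}\le1$ for every vertex $i$ and every clique $Q$. Put $\psi_{ij}=\psi(q_{ij},q_{ji})$ and
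\[
 E=\sum_{ij\in R}x_ix_j,\qquad \Sigma=\sum_{ij\in R}\sigma_{ij}x_ix_j,\qquad G=\sum_{ij\in R}\sigma_{ij}\psi_{ij}x_ix_j .
\]
Then
\[
 G\le\tfrac4{15}t^2,\qquad 4G-\Sigma\le\tfrac34t^2,\qquad E+G/\sqrt3\le\tfrac12t^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\sum x_i=t=1$. For each inequality we may also assume that all $\sigma_{ij}$ equal $1$; for the second one, first delete the edges with $4\psi_{ij}<1$. By Lemma~\ref{lem:sym}, we may then assume that $R$ is complete. Order the weights so that $x_1\ge x_2\ge\cdots$, and put $w=x_2x_3$, or $w=0$ if there are fewer than three vertices. We claim that
\begin{equation}\label{eq:G}
 G\le x_1(1-x_1)+w/4 .
\end{equation}
This is clear with fewer than three vertices. Otherwise, for every pair,
\[
 \psi_{ij}x_ix_j\le\max\{x_ix_j-w,0\}+\tfrac34\min\{x_ix_j,w\}(q_{ij}+q_{ji}).
\]
Let $w_i=\min\{x_1x_i,w\}$ for $i\ge2$. Only pairs containing $1$ can have product above $w$, so summing gives
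\[
 G\le\sum_{i\ge2}(x_1x_i-w_i)+\frac34\Big(w+\sum_{i\ge2}w_i\Big).
\]
As $w_2=w_3=w$, this implies \eqref{eq:G}.

Now $G\le x_1(1-x_1)+(1-x_1)^2/16\le4/15$. Since $\Sigma\ge x_1(1-x_1)+w$, we also have $4G-\Sigma\le3x_1(1-x_1)\le3/4$. Finally, $\psi_{ij}\le\sqrt{3q_{ij}q_{ji}}$, so
\[
 G/\sqrt3\le\frac12\sum_{i<j}(q_{ij}x_i^2+q_{ji}x_j^2)\le\frac12\sum_ix_i^2=\frac12-E.\qedhere
\]
\end{proof}

We can now express the effect of a large chromatic number by three inequalities.

\begin{lemma}\label{lem:struct}
For all $\delta,\eps>0$ there is $C_0$ with the following property. Let $s\in\{2,3\}$ and $g=s\delta$, and let $H$ be $F_5$-free with $\delta(H)\ge\delta n^2$ and $\chi_s(H)>C_0$. Then there are a cancellative $H'\subseteq H$ with $\|H\setminus H'\|\le\eps$ and a set $T\subseteq V$ such that
\[
 t=\|T\|,\qquad h=\|\partial(H'[T])\|,\qquad\lambda=\max_{v\in V}\|L_{H'}(v)[T]\|
\]
satisfy the following, each up to an additive error $\eps$:
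\begin{equation}\label{eq:A}
 g\le\tfrac4{15}t^2,\qquad h+\lambda\le\min\big\{\tfrac12t^2-g,\ \tfrac54t^2-4g\big\},\qquad h\le\tfrac12t^2-\tfrac{11}7g .
\end{equation}
\end{lemma}

\begin{proof}
Choose $1/C_0\ll\eta\ll\eps,\delta$. Note that $n>C_0$.

\step{Step 1: cleaning.}
As long as some pair lies in exactly one or two edges, delete those edges. At most $n^2$ edges are deleted. In the remaining $3$-graph $H_1$, each pair of the shadow lies in at least three edges. Since $H_1$ is $F_5$-free, it is therefore cancellative. Put $\Gamma=\partial H_1$. In the rest of this proof, $L(u)$ and $N(ab)$ refer to $H_1$. Call $u$ \emph{good} if $\|L(u)\|\ge\delta-\eta$. At most $3/\eta$ vertices are not good.

\step{Step 2: a common container.}
Apply Lemma~\ref{lem:cont} to the bipartite graph between $\binom V2$ and $V$ that joins $ab$ to $c$ when $abc\in H_1$. By cancellativity, there are no edges between $L(u)$ and $N_\Gamma(u)$, so each $u$ receives a container. Hence there is a set $U$ of good vertices with the same container $(P,T)$ that cannot be covered by fewer than $(C_0-3/\eta)/K$ sets that are $s$-independent in $H$.

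Let $S=P\cap\Gamma[T]$. For $u\in U$ we have $\|L(u)\setminus P\|\le\eta$ and $\|N_\Gamma(u)\setminus T\|\le\eta$, so
\begin{equation}\label{eq:LS}
 \|L(u)\cap S\|\ge\delta-3\eta .
\end{equation}
In particular, $|T|\ge\sqrt\delta\,n$. Obtain $H'$ from $H_1$ by deleting the edges inside $T$ that contain a pair of $S$. There are at most $\eta n^3$ of them, so $\|H\setminus H'\|\le\eps$. The graphs $\partial(H'[T])$ and $S$ are disjoint. Together with Lemma~\ref{lem:link}, this gives
\begin{equation}\label{eq:hS}
 h+\|S\|\le\|\Gamma[T]\|\le\tfrac12t^2-\lambda .
\end{equation}

\step{Step 3: links with the same statistics.}
Apply Theorem~\ref{thm:reg} to $\Gamma[T]$ and $S$, obtaining clusters $V_1,\dots,V_k$ of size $m$. Let $R$ consist of the pairs $ij$ for which $(V_i,V_j)$ is $\eta$-regular in both graphs and has density at least $2\eta$ in $\Gamma$. At most $4\eta n^2$ edges of $\Gamma[T]$ lie outside these pairs. Let $\sigma_{ij}$ be the density of $S$ on $(V_i,V_j)$, and let $x_i=m/n$.

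For $u\in U$ and $i\ne j$, put
\[
 A_{ij}(u)=\{a\in V_i:|N(ua)\cap V_j|\ge\eta m\}.
\]
The set $N(ua)$ is independent in $\Gamma$. By regularity, the set $\{j:a\in A_{ij}(u)\}$ is therefore independent in $R$ for each $a\in V_i$. Thus $\sum_{j\in Q\setminus\{i\}}|A_{ij}(u)|\le m$ for every clique $Q$ of $R$.

Partition $U$ according to the integers $\lfloor|A_{ij}(u)|/(\eta m)\rfloor$. The number of classes is bounded in terms of $\eta$. So some class contains $s$ vertices $u_1,\dots,u_s$ of one edge of $H$. Put $q_{ij}=\min_l|A_{ij}(u_l)|/m$. These numbers satisfy the hypothesis of Lemma~\ref{lem:weighted}; let $\psi_{ij},E,\Sigma,G$ be as there.

Choose $A^l_{ij}\subseteq A_{ij}(u_l)$ of size $q_{ij}m$. This discards at most $\eta m$ vertices. For $ij\in R$, all but $4\eta m^2$ edges of $L(u_l)$ between $V_i$ and $V_j$ lie in $A^l_{ij}\times A^l_{ji}$. By Lemma~\ref{lem:rect}, with one rectangle repeated if $s=2$, the union of these $s$ rectangles has size at most $\psi_{ij}m^2$. It is a disjoint union of at most $64$ rectangles, so by regularity it contains at most $(\sigma_{ij}\psi_{ij}+64\eta)m^2$ edges of $S$. Summing over $ij\in R$ and using \eqref{eq:disj} and \eqref{eq:LS}, we obtain
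\[
 g\le\Big\|\bigcup_l\big(L(u_l)\cap S\big)\Big\|+O(\eta)\le G+O(\eta).
\]

The first inequality of \eqref{eq:A} now follows from Lemma~\ref{lem:weighted}. That lemma also gives $\|S\|\ge\Sigma\ge\max\{G,4G-\frac34t^2\}$, and \eqref{eq:hS} yields the second inequality. Finally,
\[
 h\le\|\Gamma[T]\|-\|S\|\le E+4\eta-G\le\tfrac12t^2-(1+1/\sqrt3)G+4\eta,
\]
and $1+1/\sqrt3>11/7$.
\end{proof}

It remains to solve an optimization problem. In the application, $e_i$ will be the density of the edges with exactly $i$ vertices in $T$.

\begin{lemma}\label{lem:opt}
Let $\frac23<t_0\le\frac67$, $z_0=1-t_0$ and $g=t_0^2/4$. Let $0<t\le1$ and $z=1-t$. Suppose that $h,\lambda,e_0,\dots,e_3\ge0$ satisfy \eqref{eq:A}, $e_3\le(h/3)^{3/2}$, $e_2\le z\lambda$, and
\begin{equation}\label{eq:B}
 a^3e_3+a^2e_2+ae_1+e_0\le(at+z)^3/27\qquad\text{for all }a>0 .
\end{equation}
Then the following hold.
\begin{itemize}
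\item[\rm(i)] $e_0+e_1+e_2+e_3\le z_0g$.
\item[\rm(ii)] If $t_0\in\{\frac45,\frac67\}$, then $(e_1+2e_2+3e_3)/t\le t_0z_0/2$.
\end{itemize}
Equality in either bound implies $t=t_0$, $e_2=z_0g$ and $e_0=e_1=e_3=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, we have $t\ge0.968\,t_0$ and $e_3\le\frac{th}9\big(\frac32-\frac{33g}{7t^2}\big)^{1/2}$. Hence
\begin{equation}\label{eq:c}
 e_3\le\frac{th}c,\quad\text{with }c=9,\ 10,\ 11,\ 15\quad\text{when }\frac g{t^2}\ge\frac19,\ \frac4{25},\ \frac9{49},\ \frac14,\quad\text{respectively.}
\end{equation}
If $t=t_0$ and $e_2=z_0g$, then \eqref{eq:B} with $a=2z_0/t_0$ forces $e_0=e_1=e_3=0$. So only the first two equality conditions need proof.

\step{Proof of (i).}
Let $a=2z_0/t_0\in[\frac13,1)$ and $b=at+z=3z_0-(1-a)(t-t_0)$. Put
\[
 \rho=(1+a)e_3+e_2,\qquad\kappa=\frac{b^2+3z_0b+9z_0^2}{27a}.
\]
Divide \eqref{eq:B} by $a$, and use $e_0\le e_0/a$ and $z_0^3/a=az_0g$. This gives
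\[
 \sum_ie_i\le(1-a)\rho+\frac{b^3}{27a}=z_0g+(1-a)\big(\rho-z_0g-\kappa(t-t_0)\big).
\]
We show that the last bracket is at most $0$, and negative unless $t=t_0$ and $e_2=z_0g$.

\emph{Case 1: $t\le t_0$.} Since $t_0\le6z_0$, we have $3z_0\le b\le4z_0$, so $\kappa\le16z_0^2/(9a)<t_0z_0$. As $2t/15<z$, \eqref{eq:c} and \eqref{eq:A} give
\[
 \rho\le\tfrac{2t}{15}h+e_2\le z(h+\lambda)\le(1-t)\big(\tfrac54t^2-t_0^2\big).
\]
The last function is concave for $t\ge\frac13$. At $t_0$ it has value $z_0g$ and derivative $\frac52t_0z_0-\frac14t_0^2\ge t_0z_0>\kappa$. So the bracket is negative for $t<t_0$. At $t=t_0$ it is at most $0$, and equality forces $h=0$ and $e_2=z_0g$.

\emph{Case 2: $t>t_0$.} Here $b\ge a$, so $\kappa\ge z_0/3$ by the AM--GM inequality. It suffices to prove $\rho<\ell(t)$, where $\ell(t)=z_0g+(t-t_0)z_0/3$. By \eqref{eq:c}, $\rho\le\beta h+z\lambda$ with $\beta=(1+a)t/9$. We have $\beta\le z$ exactly when $t\le t_1:=9/(10+a)$, and $t_1>t_0$ because $(1+a)t_0\le8z_0$. By \eqref{eq:A},
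\[
 \rho\le\begin{cases}
 \rho_1(t):=z(\frac12t^2-g),&t\le t_1,\\[2pt]
 \rho_2(t):=\frac47zg+\frac{(1+a)t}9(\frac12t^2-\frac{11}7g),&t\ge t_1 .
 \end{cases}
\]
The function $\rho_1$ is strictly concave on $[t_0,1]$. It satisfies $\rho_1(t_0)=\ell(t_0)$ and $z_0/3-\rho_1'(t_0)=(3t_0-2)(5t_0-2)/12>0$. Hence $\rho_1<\ell$ on $(t_0,1]$.

The function $\rho_2$ is convex and agrees with $\rho_1$ at $t_1$, so only $t=1$ remains to be checked. We have
\[
 252\,t_0\big(\ell(1)-\rho_2(1)\big)=-28+98t_0-146t_0^2+136t_0^3-63t_0^4 .
\]
This polynomial is concave, since its second derivative $-292+816t_0-756t_0^2$ has no real root. Its values at $\frac23$ and $\frac67$ are $\frac8{27}$ and $\frac{128}{343}$, so it is positive between them.

\step{Proof of (ii).}
Now $t>\frac34$. Taking $a=2z/t$ in \eqref{eq:B}, or letting $a\to0$ if $z=0$, gives $e_1\le z^2t/2-2ze_2/t$. Put $p=2z(t-z)$ and $d=(e_1+2e_2+3e_3)/t$. Then
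\begin{equation}\label{eq:d}
 d\le\frac{3e_3}t+\frac p{t^2}\lambda+\frac{z^2}2 .
\end{equation}
Both $p$ and $p/t^2$ decrease on $[\frac34,1]$, and $p\le\frac14$. Moreover,
\begin{equation}\label{eq:tan}
 \frac p4+\frac{z^2}2=\frac{tz}2\le\frac{t_0z_0}2-\Big(t_0-\frac12\Big)(t-t_0),\qquad\frac3{10}\le t_0-\frac12\le\frac5{14}.
\end{equation}

\emph{Case 1: $t\le t_0$.} Here $3e_3/t\le h/5$ by \eqref{eq:c}, while $p\ge\frac{10}{49}$ and $p/t^2\ge\frac5{18}>\frac15$. So \eqref{eq:d} and \eqref{eq:A} give
\[
 d\le\frac p{t^2}\Big(\frac54t^2-t_0^2\Big)+\frac{z^2}2=\frac{tz}2-p\Big(\frac{t_0^2}{t^2}-1\Big)\le\frac{tz}2-\frac{2p}{t_0}(t_0-t).
\]
Since $2p/t_0\ge\frac{10}{21}>\frac5{14}$, \eqref{eq:tan} gives $d\le t_0z_0/2$. Equality forces $t=t_0$, $h=0$ and $e_2=z_0\lambda=z_0g$.

\emph{Case 2: $t>t_0$.} By \eqref{eq:c}, $3e_3/t\le\beta h$, where now $\beta=\frac3{10}$ if $t_0=\frac45$ and $\beta=\frac3{11}$ if $t_0=\frac67$. At $t_0$, the ratio $p/t^2$ equals $\frac38$ or $\frac5{18}$, respectively. So $p/t^2=\beta$ at a unique $t_1\in(t_0,1)$. For $t_0<t\le t_1$, \eqref{eq:d} and \eqref{eq:A} give
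\[
 d\le\frac p{t^2}\Big(\frac{t^2}2-g\Big)+\frac{z^2}2=\frac{tz}2+\frac p4\Big(1-\frac{t_0^2}{t^2}\Big)\le\frac{tz}2+\frac p{2t_0}(t-t_0)<\frac{t_0z_0}2 .
\]
The last step uses \eqref{eq:tan} and $p/(2t_0)\le\frac5{32}$. For $t\ge t_1$, they give
\[
 d\le\frac{4g}7\cdot\frac p{t^2}+\beta\Big(\frac{t^2}2-\frac{11}7g\Big)+\frac{z^2}2 .
\]
The right side is convex on $[\frac45,1]$, because there $(p/t^2)''=-12z/t^4>-6$, while $4g/7<\frac16$. At $t_1$ it agrees with the preceding bound. At $t=1$ it is less than $0.075<\frac2{25}$ if $t_0=\frac45$, and less than $0.058<\frac3{49}$ if $t_0=\frac67$. Hence $d<t_0z_0/2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:stab}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stab}}]
Let $g=s\delta$. If $g=\frac19$, then $e(H)\ge(\frac1{27}-o(1))n^3$. The conclusion is then the stability theorem of Keevash and Mubayi \cite{KM}: an $F_5$-free $3$-graph with this many edges differs in $o(n^3)$ edges from a balanced complete $3$-partite $3$-graph.

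Assume that $g>\frac19$. Put $t_0=2\sqrt g\in(\frac23,\frac67]$ and $z_0=1-t_0$, so that $f(g)=z_0g$. It suffices to show that each subsequence has a further subsequence along which the conclusion holds.

Apply Lemma~\ref{lem:struct} with degree parameters tending to $\delta$ from below and errors tending to $0$, both sufficiently slowly. This gives $H'$ and $T$. Let $Z=V\setminus T$, and let $e_in^3$ count the edges of $H'$ with exactly $i$ vertices in $T$. Pass to a subsequence along which $t,h,\lambda,e_0,\dots,e_3$ converge, and use the same letters for the limits.

The limits satisfy \eqref{eq:A}. Summing the links of the vertices of $Z$ gives $e_2\le z\lambda$. Theorem~\ref{thm:canc}(b) for $H'[T]$ gives $e_3\le(h/3)^{3/2}$. Theorem~\ref{thm:canc}(a), with weight $a$ on $T$ and $1$ on $Z$, gives \eqref{eq:B}. So Lemma~\ref{lem:opt} applies.

If $e(H)\ge(f(g)-o(1))n^3$, then equality holds in part (i). If $\delta=\delta_s$, then $t_0=\frac{2s}{2s+1}\in\{\frac45,\frac67\}$ and $\delta=t_0z_0/2$. Summing degrees over $T$ gives $e_1+2e_2+3e_3\ge\delta t$, so equality holds in part (ii). In either case,
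\[
 t=t_0,\qquad e_2=z_0g,\qquad e_0=e_1=e_3=0 .
\]

It follows that $\lambda\ge g$, so some graph $J=L_{H'}(v)[T]$ has at least $|T|^2/4-o(n^2)$ edges. This graph is triangle-free because $H'$ is cancellative. By the stability form of Mantel's theorem \cite{Sim}, there is a balanced partition $T=X\cup Y$ such that $J$ contains all but $o(n^2)$ pairs between $X$ and $Y$. The graph $(\partial H')[T]$ contains $J$, and by Lemma~\ref{lem:link} it has at most $|T|^2/4+o(n^2)$ edges. It therefore has only $o(n^2)$ edges inside $X$ or $Y$.

Thus all but $o(n^3)$ edges of $H$ meet each of $X,Y,Z$. Their number is $(z_0g+o(1))n^3=|X||Y||Z|-o(n^3)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Suppose that no $C$ works. Then, for some $s$, there is a sequence of counterexamples $H$ with $\chi_s(H)\to\infty$. In this proof $\delta$ may vary along the sequence. Lowering $\delta$ to $\delta_s$ where necessary, we may assume that $\frac1{9s}\le\delta\le\delta_s$, that $\delta(H)\ge\delta n^2$, and that
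\begin{equation}\label{eq:bad}
 \|H\|\ge f(g)\quad\text{or}\quad\delta=\delta_s,\qquad\text{where }g=s\delta .
\end{equation}
Pass to a subsequence along which $\delta$ converges and the same alternative holds. By Theorem~\ref{thm:stab}, $H$ differs in $o(n^3)$ edges from a complete $3$-partite $3$-graph with parts $X_1,X_2,X_3$ of the sizes stated there. Let $\Pi_i$ be the set of pairs with one vertex in each part other than $X_i$. Every part has linear size, and $1-2\sqrt g\le\sqrt g$ gives
\begin{equation}\label{eq:Pi}
 \|\Pi_i\|\le s\delta+o(1)\qquad(i=1,2,3).
\end{equation}

\begin{claim}
After moving $o(n)$ vertices between the parts, we have $\|L(v)\setminus\Pi_i\|=o(1)$ uniformly over all $i$ and all $v\in X_i$.
\end{claim}

\begin{poc}
Call $v\in X_i$ \emph{typical} if $\|\Pi_i\setminus L(v)\|\le\xi$. Let $\xi\to0$ so slowly that only $o(n)$ vertices are not typical. By \eqref{eq:disj}, two typical vertices of one part are nonadjacent. So the shadow has $o(n^2)$ pairs inside the parts, and every vertex $v$ has $\|L(v)\cap\Pi_i\|\ge\delta/4$ for some $i$. By \eqref{eq:disj} again, $v$ is adjacent to no typical vertex of this $X_i$. Hence $\|L(v)\setminus\Pi_i\|=o(1)$. Move $v$ to $X_i$. Typical vertices stay in their parts.
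\end{poc}

We use the new partition from now on; the earlier estimates still hold. For $v\in X_i$, write $L^*(v)=L(v)\cap\Pi_i$, and let $N_v$ be the set of vertices of $X_i$ adjacent to $v$. Then $\|L^*(v)\|\ge\delta-o(1)$. Put
\[
 W=\{v:N_v\ne\varnothing\},\qquad\mu=\|W\|,\qquad x_i=\|X_i\|.
\]
Since $\chi_s(H)\le|W|+3$, we have $\mu n\to\infty$.

Call a triple \emph{crossing} if it meets all three parts. Each $w\in W$ is adjacent to a vertex of its own part. By \eqref{eq:disj}, it therefore lies in at least $(\delta-o(1))n^2$ crossing triples that are missing from $H$. As $\delta\ge\frac1{27}$, at least $\mu n^3/82$ crossing triples are missing. In particular, $\mu=o(1)$. Every non-crossing edge contains two vertices of $W$, so there are at most $\mu^2n^3$ such edges. Counting all edges, and summing degrees over $X_i$, we obtain
\begin{equation}\label{eq:loss}
 \max\{\|H\|,\ \delta x_1,\ \delta x_2,\ \delta x_3\}\le x_1x_2x_3-\frac\mu{82}+3\mu^2\le x_1x_2x_3-\frac\mu{100}.
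\end{equation}

A vertex can gain degree from non-crossing edges. We show that the vertices whose gain can be comparable to the loss in \eqref{eq:loss} need only boundedly many colors. Let $\theta=10^{-3}$, and call $u$ \emph{heavy} if $|N_u|\ge\theta|W|$.

\begin{claim}\label{cl:heavy}
The heavy vertices are covered by $O(1)$ sets that are $s$-independent.
\end{claim}

\begin{poc}
Fix $i$ with $W_i:=W\cap X_i\ne\varnothing$. Apply Lemma~\ref{lem:cont} with $\eta=10^{-6}$ to the bipartite graph between $\Pi_i$ and $W_i$ that joins $ab$ to $w$ when $abw\in H$. Let $u\in X_i$ be heavy. By \eqref{eq:disj}, there are at most $n|W_i|=o(|\Pi_i||W_i|)$ edges between $L^*(u)$ and $N_u$. So $u$ receives one of $K$ containers $(P,Q)$.

We have $|Q|\ge|N_u|-\eta|W_i|\ge\theta|W_i|/2$. By averaging, some $w\in Q$ has $\|L^*(w)\cap P\|\le2\eta/\theta$. Together with \eqref{eq:Pi}, this gives
\[
 \|P\|\le\|\Pi_i\|-\|L^*(w)\|+2\eta/\theta\le(s-1)\delta+0.002+o(1).
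\]
If $s$ vertices with this container lay in one edge, then \eqref{eq:disj} would give $\|P\|\ge s(\delta-\eta)-o(1)$. This is impossible for $\delta\ge\frac1{27}$. So the heavy vertices of $X_i$ with a given container form an $s$-independent set.
\end{poc}

Since $\chi_s(H)\to\infty$, Claim~\ref{cl:heavy} shows that some edge contains $s$ vertices $u_1,\dots,u_s$ that lie in one part and are not heavy. Relabel the parts so that this part is $X_3$. A pair in $L(u_l)\setminus\Pi_3$ either meets $N_{u_l}$ or lies in $W$. Hence $\|L^*(u_l)\|\ge\delta-\theta\mu-\mu^2$. Put $y=x_1x_2=\|\Pi_3\|$. Using \eqref{eq:disj}, $\mu\to0$ and $\mu n\to\infty$, we get
\[
 y\ge s\delta-3\theta\mu-3\mu^2-3/n\ge g-4\theta\mu .
\]

The function $f$ decreases on $[\frac19,\frac14]$ and satisfies $|f'|\le1$ on $[0,\frac14]$. Since $g\ge\frac19$ and $x_3\le1-2\sqrt y$, it follows that
\[
 x_1x_2x_3\le f(y)\le f(g)+4\theta\mu .
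\]
As $\max\{x_1,x_2\}\ge\sqrt y$, inequality \eqref{eq:loss} becomes
\[
 \max\{\|H\|,\ \delta\sqrt y\}\le f(g)-0.006\mu .
\]
Since $\mu>0$, this excludes the first alternative in \eqref{eq:bad}. In the second alternative, $f(g)=\delta\sqrt g$. But $\sqrt g\ge\frac13$ gives $\sqrt y\ge\sqrt g-12\theta\mu$, and then $\delta\le\frac2{25}$ gives $\delta\sqrt y\ge f(g)-0.001\mu$. This contradiction completes the proof.
\end{proof}

\end{document}
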